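\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\pss}[2]{\langle #1,#2\rangle}

\title[An explicit mixing rank one perturbation]{An explicit mixing rank one perturbation of a unitary operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 47A55}
\keywords{Linear dynamics, hypercyclic and mixing operators, rank one perturbations, Cayley transform}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Grivaux's theorem that a rank one perturbation of a unitary operator can be hypercyclic. The example is the Cayley transform of an explicit triangular matrix, and it is mixing.
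\end{abstract}

\maketitle

\section{Introduction}

This note concerns the dynamics of operators which are close to being unitary. A bounded operator $T$ on a separable Banach space $X$ is \emph{hypercyclic} if some orbit $\{T^nx\ ;\ n\geq 0\}$ is dense in $X$. It is \emph{mixing} if, given non-empty open sets $V,W\subseteq X$, the set $T^n(V)$ meets $W$ for all large $n$. The first hypercyclic operators on a Hilbert space, found by Rolewicz \cite{R}, were multiples of the backward shift. Salas \cite{S} later showed that the sum of the identity and any backward shift with positive weights is hypercyclic, so that a compact perturbation of the identity may have a dense orbit. We refer to \cite{BM} for the general theory.

\smallskip
A unitary operator is never hypercyclic, and by a theorem of Bourdon \cite{Bo} a hyponormal operator cannot even have an orbit whose scalar multiples are dense. Answering a question of Salas, Shkarin \cite{Sh} constructed a hypercyclic perturbation of a unitary operator by an operator of rank at most two. He then asked:

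\begin{question}\label{q}
Can the perturbation be taken of rank one?
\end{question}

Grivaux \cite{G} proved that it can. Our purpose is to give a simple proof of her theorem, in the following form.

\begin{theorem}\label{main}
On the complex Hilbert space $\ell_2(\N)$ there are a unitary operator $U$ and a rank one operator $R$ such that $T=U+R$ is mixing, and in particular hypercyclic. One may take
\[
U=(I+iA)(I-iA)^{-1},\qquad T=(I+iB)(I-iB)^{-1},
\]
where $A$ and $B$ have the matrices
\[
A=\Bigl(\frac{\max(j,k)}{2^{j+k}}\Bigr)_{j,k\geq 1},\qquad
B=\Bigl(\frac{\max(j,k)-j}{2^{j+k}}\Bigr)_{j,k\geq 1}.
\]
\end{theorem}

This also answers the last question of \cite{Sh}, which asks for a mixing finite rank perturbation of a hyponormal operator.

\smallskip
We know of three earlier solutions to Question \ref{q}. The original one \cite{G} builds a diagonal unitary operator and its perturbation by successive approximations. Baranov and Lishanskii \cite{BL} carry out a related induction in a functional model. The shortest, due to Baranov, Kapustin and Lishanskii \cite{BKL}, uses spaces of analytic functions built from a smooth function in the Hardy space vanishing on a perfect Carleson set. All three produce a rich family of eigenvectors with unimodular eigenvalues and then appeal to a criterion from \cite{G2}, which builds on \cite{BG}.

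\smallskip
The proof below needs no such eigenvectors, no inductive construction and no function theory. The matrix $A$ is symmetric, $B$ is strictly upper triangular, and $A-B$ has rank one. After a Cayley transform, these three facts say that $T$ is a rank one perturbation of a unitary operator and has the triangular shape occurring in Salas' theorem. The tools are classical. In particular, the relation between $A$ and $B$ is a discrete form of the fact that the Volterra kernel of a second order differential equation differs from a symmetric Green kernel by a kernel of rank one; see \cite{BY} on Volterra rank one perturbations of self-adjoint operators. What we add is the observation that such a pair of matrices settles Question \ref{q}.

\smallskip
The whole proof of Theorem \ref{main} is in Section 2. It is remarked in \cite{G} that the example given there can be made chaotic and frequently hypercyclic. Section 3, which is not needed for Theorem \ref{main}, recovers this by adding a diagonal matrix to $A$ and $B$.

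\section{Ingredients and proof of Theorem \ref{main}}

Let $(e_k)_{k\geq1}$ be the canonical basis of $\ell_2(\N)$. The $(j,k)$ entry of an operator $M$ is $\pss{Me_k}{e_j}$. We set $F_0=\{0\}$, $F_k=\mathrm{sp}[e_1,\ldots,e_k]$, and $F=\bigcup_k F_k$.

\subsection{A criterion for mixing}

The following lemma is a known extension of Salas' theorem (see \cite[Theorem 2.2]{BM}). We prove it in full, by reducing it to a statement about translates of polynomials, in the spirit of Birkhoff's theorem on translates of entire functions.

\begin{lemma}\label{crit}
Let $T$ be a bounded operator on $\ell_2(\N)$ such that $(T-I)F_k=F_{k-1}$ for every $k\geq1$. Then $T$ is mixing and hypercyclic.
\end{lemma}

\begin{proof}
Put $N=T-I$. As $N^k$ vanishes on $F_k$, each $x\in F$ defines a polynomial
\[
(\Phi x)(t)=\sum_{l\geq0}\binom{t}{l}\pss{N^lx}{e_1}.
\]
Since $N^{k-1}e_k$ is a non-zero multiple of $e_1$, the degree of $\Phi e_k$ is exactly $k-1$. So $\Phi$ maps $F_k$ isomorphically onto the space of polynomials of degree less than $k$. By the binomial formula $(\Phi x)(n)=\pss{T^nx}{e_1}$ for all integers $n\geq0$, and therefore
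\[
(\Phi T^nx)(t)=(\Phi x)(t+n).
\]

Let $x,y\in F_m$, and write $p=\Phi x$, $q=\Phi y$. For $n\geq1$ consider the polynomial of degree less than $2m$
\[
r_n(t)=\Bigl(1-\frac tn\Bigr)^m p(t)+\Bigl(\frac tn\Bigr)^m q(t-n),
\]
whose translate is
\[
r_n(t+n)=\Bigl(-\frac tn\Bigr)^m p(t+n)+\Bigl(1+\frac tn\Bigr)^m q(t).
\]
The coefficients of $p(t+n)$ and $q(t-n)$ are $O(n^{m-1})$, because $p$ and $q$ have degree less than $m$. Hence $r_n(t)\to p(t)$ and $r_n(t+n)\to q(t)$ coefficientwise. The vectors $z_n=\Phi^{-1}r_n$ lie in the finite-dimensional space $F_{2m}$, so $z_n\to x$ and $T^nz_n\to y$ in norm. As $F$ is dense, $T$ is mixing.

Finally, let $(W_l)$ be a countable base of non-empty open sets. Each open set $\bigcup_nT^{-n}(W_l)$ is dense. By Baire's theorem these sets have a common point, and its orbit is dense.
\end{proof}

\subsection{Cayley transforms of rank one perturbations}

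When $I-iM$ is invertible, for instance when $M$ is self-adjoint or $\|M\|<1$, the Cayley transform of $M$ is
\[
C(M)=(I+iM)(I-iM)^{-1}=2(I-iM)^{-1}-I.
\]

\begin{lemma}\label{cayley}
Let $L$ and $M$ be bounded operators such that $L$ is self-adjoint, $\|M\|<1$ and $M-L$ has rank one. Then $C(L)$ is unitary and $C(M)-C(L)$ has rank one.
\end{lemma}

\begin{proof}
We have $C(L)^*=(I+iL)^{-1}(I-iL)=C(L)^{-1}$, and the resolvent identity gives
\[
C(M)-C(L)=2i\,(I-iM)^{-1}(M-L)(I-iL)^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A matrix with absolutely summable entries defines a compact operator, whose norm is at most the sum of the moduli of the entries. So $A$ and $B$ are bounded. The operator $A$ is self-adjoint, and
\[
A-B=\bigl(j2^{-j}\cdot2^{-k}\bigr)_{j,k\geq1}
\]
has rank one. Moreover
\begin{equation}\label{B}
Be_k=2^{-k}\sum_{j<k}(k-j)2^{-j}e_j,
\end{equation}
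so that $\|B\|\leq\sum_{j\geq1}4^{-j}\sum_{l\geq1}l2^{-l}=2/3$. By Lemma \ref{cayley}, $U=C(A)$ is unitary and $R=C(B)-C(A)$ has rank one.

In \eqref{B} the coefficient of $e_{k-1}$ is non-zero for $k\geq 2$, so $BF_k=F_{k-1}$ for all $k\geq 1$. The injective operator $I-iB$ maps the finite-dimensional space $F_k$ into itself, hence onto itself. Thus $T=C(B)=U+R$ satisfies
\[
(T-I)F_k=2iB(I-iB)^{-1}F_k=BF_k=F_{k-1}.
\]
By Lemma \ref{crit}, $T$ is mixing and hypercyclic. \qed

\begin{remark}
Since $A$ is compact and self-adjoint, $U$ is diagonal in some orthonormal basis, as in \cite{G}. The compact operator $B^*$ is strictly lower triangular, so it has no non-zero eigenvalue. Hence the spectrum of $B$ is $\{0\}$ and that of $T$ is $\{1\}$, whereas the earlier examples have uncountably many eigenvalues.
\end{remark}

\section{Chaos and frequent hypercyclicity}

An operator is \emph{chaotic} if it is hypercyclic and its periodic vectors are dense. It is \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density. In this section only, we use the criterion on which the earlier proofs rest.

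\begin{theorem}[Grivaux \cite{G2}]\label{eig}
Let $T$ be a bounded operator on a complex separable infinite-dimensional Banach space. Assume that $T$ has eigenvectors $u_n$, $n\geq1$, with pairwise distinct unimodular eigenvalues, that these vectors span a dense subspace, and that $\inf_{n\neq k}\|u_n-u_k\|=0$ for each $k$. Then $T$ is frequently hypercyclic.
\end{theorem}

\begin{proposition}\label{chaos}
There is a bounded real diagonal operator $D$ such that $C(D+B)$ is a chaotic and frequently hypercyclic rank one perturbation of the unitary operator $C(D+A)$.
\end{proposition}

The device of placing each new eigenvalue very near an old one is taken from \cite{G}. Here the matrices are triangular, so an eigenvector never has to be modified once it is chosen.

\begin{proof}
The numbers $d\in(-1/4,1/4)$ for which $(1+id)/(1-id)$ is a root of unity form a dense subset $\Delta$ of this interval. We shall choose distinct $d_n\in\Delta$ and put $D=\mathrm{diag}(d_n)$ and $M=D+B$. Then $\|M\|<1$, and Lemma \ref{cayley} applies with $L=D+A$. Fix integers $1\leq\kappa(n)<n$, $n\geq2$, such that for each $k\geq 1$ we have $\kappa(n)=\kappa(n+1)=k$ for infinitely many $n$.

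Start with any $d_1\in\Delta$ and $u_1=e_1$. Suppose that we have chosen $d_1,\ldots,d_{n-1}$, which determine $M$ on $F_{n-1}$, and a basis $u_1,\ldots,u_{n-1}$ of $F_{n-1}$ with $Mu_j=d_ju_j$. Write $Be_n=\sum_{j<n}\beta_{j,n}u_j$. For any choice of $d_n\in\Delta\setminus\{d_1,\ldots,d_{n-1}\}$, the vector
\[
v_n=e_n+\sum_{j<n}\frac{\beta_{j,n}}{d_n-d_j}\,u_j
\]
satisfies $Mv_n=d_nv_n$. Let $k=\kappa(n)$. If $\beta_{k,n}=0$, take any such $d_n$ and $u_n=v_n$. Otherwise put $u_n=(d_n-d_k)v_n/\beta_{k,n}$. This vector tends to $u_k$ as $d_n\to d_k$, and we choose $d_n$ so that $\|u_n-u_k\|<1/n$.

We claim that for $n>k$ the numbers $\beta_{k,n}$ and $\beta_{k,n+1}$ are not both zero. Let $\varphi$ be the linear form on $F$ with $\varphi(u_j)=\delta_{jk}$, so that $\varphi(Mx)=d_k\varphi(x)$ for $x\in F$. Set
\[
s_n=2^n\varphi(Be_n)=\sum_{j<n}(n-j)2^{-j}\varphi(e_j).
\]
For $n>k$ we have $s_n=2^n\beta_{k,n}$ and $d_k\varphi(e_n)=d_n\varphi(e_n)+2^{-n}s_n$, whence
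\[
s_{n+1}-2s_n+s_{n-1}=2^{-n}\varphi(e_n)=\frac{4^{-n}}{d_k-d_n}\,s_n .
\]
If $s_n=s_{n+1}=0$ for some $n>k$, running this recurrence backwards gives $s_{k+1}=0$. But $\varphi$ vanishes on $F_{k-1}$ and not on $F_k$, so $s_{k+1}=2^{-k}\varphi(e_k)\neq0$. This proves the claim.

By the claim and the choice of $\kappa$, for each $k$ there are infinitely many $n$ with $\|u_n-u_k\|<1/n$. The $u_n$ span $F$, and they are eigenvectors of $C(M)$ for the distinct roots of unity $(1+id_n)/(1-id_n)$. So $C(M)$ is frequently hypercyclic by Theorem \ref{eig}, and it is chaotic since every vector of $F$ is periodic.
\end{proof}

\end{document}
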